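\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\inv}{inv}

\title{A Direct Bijection for $m$-level Rook Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut a Ferrers board into horizontal bands of height $m$, called levels. In an $m$-level rook placement, each level and each column holds at most one rook. Barrese, Loehr, Remmel, and Sagan proved that if two Ferrers boards have the same $m$-level rook numbers, then there is an explicit bijection between their placements which preserves the number of rooks and the $m$-inversion number. We give a short, self-contained proof of this theorem. Our bijection writes a placement as a restricted growth word, rearranges the letters in one pass, and reads the result on the second board. It uses neither intermediate boards nor the Involution Principle.
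\end{abstract}

\section{Introduction}
\label{sec:in}

Boards of quite different shapes can admit the same number of placements of $k$ non-attacking rooks for every $k$. Foata and Sch\"utzenberger~\cite{fs} explained this bijectively for Ferrers boards, by transposing one subboard after another until the column heights strictly increase. Goldman, Joichi, and White~\cite{gjw} then factored the rook polynomial of a Ferrers board, so that equivalence can be tested by comparing roots. Loehr and Remmel~\cite{lr} turned this test into a bijection by means of the Garsia--Milne Involution Principle. More recently, Cotardo, Gruica, and Ravagnani~\cite[Theorem 3.1]{cgr} gave a recursive correspondence, which matches cells by their ranks along diagonals and passes to smaller boards after each rook.

Briggs and Remmel~\cite{br} replaced rows by levels of $m$ rows. Barrese, Loehr, Remmel, and Sagan~\cite[Theorem 12 and Section 3]{bij} extended the Foata--Sch\"utzenberger map to this setting, for arbitrary Ferrers boards, and showed that it preserves the $m$-inversion number. They first reduce to so-called singleton boards. They then define an analogue of transposition and a local version of it, decide when the local move is allowed, repair the conflicts it causes among the rooks, and show that suitable moves lead to an $m$-increasing board. The uniqueness of that board comes from their earlier paper~\cite{mrp}. They also give a second bijection, for singleton boards only, using the Involution Principle.

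Our aim is to prove their theorem without any of these steps. The rest of this section fixes terminology. In Section~\ref{sec:bij} we encode placements as words and move between two boards by rearranging letters. In Section~\ref{sec:q} we observe that the $m$-inversion number is, up to a constant, the sum of the letters, and so is preserved. Section~\ref{sec:other} contains some remarks and a question.

Several ingredients have earlier sources. Restricted growth words were related to placements on staircase boards by Wachs and White~\cite{ww}, and colored versions were studied by Remmel and Wachs~\cite{rw}. Counting placements from the top level down appears in~\cite{mrp}, and numbering the cells of a level in order to count inversions appears in~\cite{bij}. Lemma~\ref{roots} is the argument of~\cite{gjw} applied to levels. The matching by rank in Lemma~\ref{transfer} is closest in spirit to~\cite{cgr}, which treats $m=1$. Carrying it out on words removes the need to rebuild boards, and handles every $m$ at once.

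Given integers $0\le b_1\le\dots\le b_s$, the \emph{Ferrers board} $B=(b_1,\dots,b_s)$ consists of the lowest $b_j$ cells in column $j$ of the first quadrant, for $1\le j\le s$. Fix a positive integer $m$ and, starting at the bottom, group the rows of the quadrant into \emph{levels} of $m$ consecutive rows. An \emph{$m$-level rook placement} on $B$, or simply a \emph{placement}, is a set of cells of $B$, called \emph{rooks}, which meets each level and each column at most once. Let $r_{k,m}(B)$ count the placements with $k$ rooks. Boards $B$ and $B'$ are \emph{$m$-level rook equivalent} if $r_{k,m}(B)=r_{k,m}(B')$ for all $k$.

Throughout, $n$ is any positive integer such that the boards under discussion lie in the lowest $n$ levels. We number these levels $1,\dots,n$ \emph{from the top down}. A \emph{word} is a sequence $w=(w_1,\dots,w_n)$ of integers, possibly negative, called its \emph{letters}. We write $w\ge c$ if $w_i\ge c_i$ for all $i$. If $B$ has $l_i$ cells in level $i$, then the \emph{root word} $c$ of $B$ is given by
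\[
c_i=m(i-1)-l_i .
\]

\section{Rook equivalence and words}
\label{sec:bij}

\subsection{Encoding a placement}

We begin with the words that will stand for placements.

\begin{defn}
For a word $w$ and $1\le i\le n+1$, let $M_i(w)$ be the least element of $\{0,m,2m,\dots\}$ which is greater than all of $w_1,\dots,w_{i-1}$. Call $w$ \emph{restricted} if $w_i\le M_i(w)$ for $1\le i\le n$. Let $W(c)$ be the set of restricted words $w\ge c$.
\end{defn}

Equivalently, a word is restricted if and only if
\begin{equation}
\label{first}
\text{for each $v\in\{0,m,2m,\dots\}$, the first letter which is at least $v$, if there is one, equals $v$.}
\end{equation}
Indeed, if $w$ is restricted and $w_i$ is that letter, then $v\le w_i\le M_i(w)\le v$. On the other hand, if $w_i>M_i(w)$, then~\eqref{first} fails for $v=M_i(w)$.

\begin{lem}
\label{code}
Let $B$ be a Ferrers board with root word $c$. There is an explicit bijection from the placements on $B$ to $W(c)$, under which the placement with word $w$ has $n-M_{n+1}(w)/m$ rooks. Moreover, $c$ is restricted.
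\end{lem}

\begin{proof}
Build a placement one level at a time, from the top down. Suppose that levels $1,\dots,i-1$ have been decided, and that $e$ of them were left without a rook. Call a cell of $B$ in level $i$ \emph{free} if its column contains none of the $i-1-e$ rooks placed so far. The column of each such rook has a full $m$ cells of $B$ in level $i$, so the number of free cells is
\[
l_i-m(i-1-e)=me-c_i .
\]
Label them $c_i,c_i+1,\dots,me-1$, taking the columns from left to right and each column from top to bottom. If level $i$ receives a rook, let $w_i$ be the label of its cell. Otherwise let $w_i=me$. Thus the choices for level $i$ correspond exactly to the integers $w_i$ with $c_i\le w_i\le me$.

At every stage $me=M_i(w)$, since both sides start at $0$, stay fixed when $w_i<me$, and increase by $m$ when $w_i=me$. So we have a bijection onto $W(c)$, and $M_{n+1}(w)/m$ levels have no rook. Finally, $me-c_i\ge0$ because it counts cells. We may therefore choose $w_i=c_i$ at every stage, which shows that $c$ is restricted.
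\end{proof}

\subsection{The root word}

The next lemma is the only place where rook equivalence is used. The identity behind it is known~\cite[Theorem 26]{bij}, and we include its short proof.

\begin{lem}
\label{roots}
The root words of two $m$-level rook equivalent Ferrers boards are rearrangements of each other.
\end{lem}

\begin{proof}
Attach $x\ge n$ columns of height $mn$ to the right of $B$, and count the placements on the enlarged board having a rook in each of the $n$ levels. Working from the top down, there are $l_i+mx-m(i-1)=mx-c_i$ choices in level $i$. Alternatively, we can first choose the rooks lying in $B$, and then fill the remaining levels using the new columns. Hence
\[
\prod_{i=1}^n (mx-c_i)=\sum_{k=0}^n r_{k,m}(B)\prod_{j=0}^{n-k-1}(mx-mj).
\]
This holds for infinitely many $x$, so it is an identity of polynomials. The numbers $r_{k,m}(B)$ therefore determine the multiset of zeros $c_i/m$.
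\end{proof}

\subsection{Rearranging the letters}

It remains to compare $W(c)$ with $W(c')$ when $c'$ is a rearrangement of $c$. We move the letters in increasing order, and each keeps its rank among the positions open to it.

\begin{lem}
\label{transfer}
Let $c$ and $c'$ be restricted words which are rearrangements of each other. Then there is an explicit bijection $W(c)\to W(c')$ which sends each word to a rearrangement of itself.
\end{lem}

\begin{proof}
Given any word $w\ge c$, we build a word $w'$, starting from $n$ blank positions. For $v=\min c,\dots,\max w$ in turn, let
\[
A_v=\{i : c_i\le v\le w_i\},\qquad
A'_v=\{i : c'_i\le v \text{ and position $i$ of $w'$ is still blank}\},
\]
list both sets in increasing order, and apply the following rule.
\begin{equation}
\label{rule}
\text{Write $v$ in the $j$th position of $A'_v$ if and only if $w$ has $v$ in the $j$th position of $A_v$.}
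\end{equation}
To see that this makes sense, suppose that the earlier steps have written exactly the letters of $w$ less than $v$, with their multiplicities. These letters occupy positions with $c'_i\le v$ in $w'$, and positions with $c_i\le v$ in $w$. So
\[
\#A'_v=\#\{i: c'_i\le v\}-\#\{i: w_i<v\}=\#\{i: c_i\le v\}-\#\{i: w_i<v\}=\#A_v .
\]
Thus the rule can be applied. It writes every copy of $v$, since all positions of $v$ in $w$ belong to $A_v$. By induction, $w'$ is a rearrangement of $w$, and clearly $w'\ge c'$.

The positions that were blank at the start of step $v$ are those with $w'_i\ge v$, so
\[
A'_v=\{i : c'_i\le v\le w'_i\}.
\]
It follows that the same procedure, with $c$ and $c'$ exchanged, takes $w'$ back to $w$. Indeed, once the letters less than $v$ have been restored, the blank positions with $c_i\le v$ form $A_v$, and~\eqref{rule} restores the letters $v$. By symmetry, $w\mapsto w'$ is a bijection from the words $w\ge c$ to the words $w'\ge c'$.

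Finally we show that $w$ is restricted if and only if $w'$ is. Take $v\in\{0,m,2m,\dots\}$ with $v\le\max w$, and let $i$ be the first position with $w_i\ge v$. For $h<i$ we have $c_h\le w_h<v$. Since $c$ is restricted, this gives $c_i\le M_i(c)\le v$. Hence $i$ is the first position of $A_v$. In the same way, since $c'$ is restricted, the first position $i'$ with $w'_{i'}\ge v$ is the first position of $A'_v$. By~\eqref{rule} with $j=1$, we have $w_i=v$ if and only if $w'_{i'}=v$. So~\eqref{first} holds for both words or for neither.
\end{proof}

The main theorem now follows.

\begin{thm}
\label{main}
Let $B$ and $B'$ be $m$-level rook equivalent Ferrers boards. For every $k$, there is an explicit bijection $\Phi_{B,B'}$ from the $m$-level rook placements of $k$ rooks on $B$ to those on $B'$.
\end{thm}

\begin{proof}
The root words $c$ and $c'$ are restricted by Lemma~\ref{code}, and are rearrangements of each other by Lemma~\ref{roots}. Using Lemmas~\ref{code} and~\ref{transfer}, let $\Phi_{B,B'}$ be the composition of bijections
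\[
\{\text{placements on }B\}\longrightarrow W(c)\longrightarrow W(c')\longrightarrow\{\text{placements on }B'\}.
\]
It preserves the number of rooks because $M_{n+1}(w)$ does not depend on the order of the letters of $w$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.65]
\foreach \x/\h in {1/1,2/1,3/1,4/6,5/7}
  \draw (\x-1,0) grid (\x,\h);
\draw[very thick] (0,0)--(5,0) (3,2)--(5,2) (3,4)--(5,4) (3,6)--(5,6);
\foreach \x/\y/\t in {5/7/-1,4/6/-2,4/5/-1,5/6/0,5/5/1,5/4/0,5/3/1,1/1/-1,2/1/0,3/1/1}
  \draw (\x-.5,\y-.5) node{\footnotesize $\t$};
\foreach \x/\y in {4/6,5/3,1/1}
  \draw (\x-.5,\y-.5) circle (.44);
\draw (.5,3.5) node{$B=$};
\draw (2.5,-.8) node{$w=(0,-2,1,-1)$};
\end{tikzpicture}
\hspace{60pt}
\begin{tikzpicture}[scale=.65]
\foreach \x/\h in {1/3,2/5,3/8}
  \draw (\x-1,0) grid (\x,\h);
\draw[very thick] (0,0)--(3,0) (0,2)--(3,2) (1,4)--(3,4) (2,6)--(3,6) (2,8)--(3,8);
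\foreach \x/\y/\t in {3/8/-2,3/7/-1,2/5/-1,1/3/-1,2/4/0,2/3/1,2/2/0,2/1/1}
  \draw (\x-.5,\y-.5) node{\footnotesize $\t$};
\foreach \x/\y in {3/8,1/3,2/1}
  \draw (\x-.5,\y-.5) circle (.44);
\draw (-1.2,3.5) node{$B'=$};
\draw (1.5,-.8) node{$w'=(-2,0,-1,1)$};
\end{tikzpicture}
\caption{\label{example} On the left, a $2$-level placement, with the free cells labeled and the rooks circled. On the right, its image under $\Phi_{B,B'}$.}
\end{center}
\end{figure}

Figure~\ref{example} shows the bijection on an example from~\cite{bij}, in which $m=2$, $B=(1,1,1,6,7)$, and $B'=(3,5,8)$. With $n=4$, the root words are $c=(-1,-2,0,-1)$ and $c'=(-2,-1,-1,0)$. The steps of Lemma~\ref{transfer} are as follows, with the position holding $v$ underlined.
\[
\begin{array}{c|cccc}
v & -2 & -1 & 0 & 1\\ \hline
A_v & \{\underline{2}\} & \{1,\underline{4}\} & \{\underline{1},3\} & \{\underline{3}\}\\[2pt]
A'_v & \{\underline{1}\} & \{2,\underline{3}\} & \{\underline{2},4\} & \{\underline{4}\}
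\end{array}
\]

\section{The $q$-analogue}
\label{sec:q}

Let each rook of a placement $\pi$ on $B$ cancel its own cell, the cells below it in its column, and the cells of its level in columns strictly to its right. The \emph{$m$-inversion number} $\inv_m(\pi)$ of Briggs and Remmel~\cite{br} is the number of cells of $B$ that are not canceled. Let $r_{k,m}(B;q)$ be the sum of $q^{\inv_m(\pi)}$ over the placements $\pi$ of $k$ rooks on $B$.

\begin{thm}
\label{qthm}
The bijection $\Phi_{B,B'}$ preserves $\inv_m$. In particular, $m$-level rook equivalent Ferrers boards satisfy $r_{k,m}(B;q)=r_{k,m}(B';q)$ for all $k$.
\end{thm}

\begin{proof}
Let $w$ be the word of $\pi$. In level $i$, the cells not canceled by rooks in higher levels are the free cells. If the level has a rook, then the free cells it cancels are those with labels at least $w_i$. If it has none, then all labels are less than $w_i$. In either case the cells that survive are those labeled $c_i,\dots,w_i-1$. Hence
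\[
\inv_m(\pi)=\sum_{i=1}^n w_i-\sum_{i=1}^n c_i ,
\]
and neither sum changes under rearrangement.
\end{proof}

\section{Remarks and an open problem}
\label{sec:other}

Theorems~\ref{main} and~\ref{qthm} apply in particular to singleton boards. So $\Phi_{B,B'}$ also does the work of the second bijection of Barrese, Loehr, Remmel, and Sagan~\cite[Theorems 19 and 23]{bij}. It preserves more than $k$ and $\inv_m$, namely the whole multiset of letters of the word of a placement.

The third bijection of those authors~\cite[Theorem 24]{bij} concerns hit sets. These consist of the placements of $N$ rooks on a rectangle with $N$ columns and $N$ levels which have a prescribed number of rooks in $B$. Their construction accepts any bijection as in Theorem~\ref{main} as its input, so $\Phi_{B,B'}$ can be used there. That further step relies on the Involution Principle, and we have not simplified it. Is there an encoding of hit sets by words for which rearranging the letters again gives a bijection?

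\end{document}
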